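\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Specht modules in the free LAnKe with many brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_{n,k}$ be the representation of the symmetric group on the multilinear component with $k$ brackets of the free LAnKe (free Filippov $n$-algebra). Its decomposition is known for $k\le 4$. For general $k$, the multiplicities of the diagrams whose first $n-2$ rows have the maximal length $k$ are those of the Lie representation. In this paper we study the other diagrams. For every $n\ge3$ and every way of shortening these rows we construct an explicit submodule of $\rho_{n,k}$. When a bounded number of boxes is removed, this determines almost all multiplicities up to a power of $\log k$. It also shows that $\dim\rho_{n,k}$ exceeds the dimension of the Lie part by a factor of at least $\exp\big(2\sqrt{(n-2)k}-O(\log k)\big)$. In the opposite direction, we prove that the exponential generating function of $\dim \rho_{n,k}$ is entire. The submodules come from new LAnKes consisting of commuting tuples of differential operators.
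\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field of characteristic zero and let $n\ge2$. A \textit{LAnKe}, or Filippov $n$-algebra \cite{Fi}, is a vector space with an alternating $n$-linear bracket such that all the maps $[x_1,\dots,x_{n-1},-]$ are derivations of the bracket. For $n=2$ this is a Lie algebra.

A word with $k$ brackets has $N=(n-1)k+1$ letters. The symmetric group $\mathfrak S_N$ acts on the span of the multilinear words in the free LAnKe on $N$ generators, and this representation is denoted by $\rho_{n,k}$. Thus $\rho_{2,k}$ is the Lie representation $\Lie_{k+1}$, of dimension $k!$. We write $S^\lambda$ for the Specht module of a partition $\lambda$, $f^\lambda$ for its dimension and $[P:S^\lambda]$ for its multiplicity in a module $P$. The conjugate of $\lambda$ is $\lambda'$ and the induction product is denoted by $\bullet$.

\subsection{Motivation}
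Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} began the study of $\rho_{n,k}$ by proving that $\rho_{n,2}\simeq S^{(2^{n-1},1)}$. Their proof reads the defining identity of a LAnKe as a Garnir relation, and it led to several new presentations of Specht modules, among them those of Maliakas, Metzaki and Stergiopoulou \cite{MMS}. The problem behind this work is to find the multiplicities in $\rho_{n,k}$. Friedmann, Hanlon and Wachs \cite{FHW} solved it for $k=3,4$ and proved the following.

\begin{thm}[{\cite{FHW}}]\label{FHW}
Let $n\ge 3$. Then $\rho_{n,k}\simeq\beta_{n,k}\oplus\gamma_{n,k}$, where $\beta_{n,k}$ is obtained by placing a row of length $k$ on top of every diagram of $\rho_{n-1,k}$, and every diagram of $\gamma_{n,k}$ has fewer than $k$ columns.
\end{thm}

It is also known that $\gamma_{n,k}=0$ for $n\ge k$ \cite{FHW,MS}. We consider the opposite range, in which $n\ge3$ is fixed and $k$ is large. From now on we put
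\[r=n-1,\qquad s=n-2 .\]
By Theorem \ref{FHW}, every diagram of $\rho_{n,k}$, $k \ge 1$, can be written uniquely as
\[\lambda(\alpha,\nu)=(k-\alpha_s,\dots,k-\alpha_1,\nu_1,\nu_2,\dots),\]
where $\alpha$ is a partition with at most $s$ parts and $\nu$ is a partition of $k+|\alpha|+1$. We call $d=|\alpha|$ the \textit{defect} of the diagram. Iterating Theorem \ref{FHW} gives $[\rho_{n,k}:S^{\lambda(\emptyset,\nu)}]=[\Lie_{k+1}:S^\nu]$, so we call the sum of the constituents of defect zero the \textit{Lie part} of $\rho_{n,k}$. It is all of $\rho_{n,k}$ for $k\le3$, and it has dimension $873$ out of $1077$ in $\rho_{3,4}$. Its multiplicities are given by the rule of Kra\'skiewicz and Weyman \cite{KW}, and their size by an estimate of Swanson.

\begin{thm}[{\cite{Sw}}]\label{Sw}
If $\nu$ is a partition of $l$, then
$\big|\,[\Lie_l:S^\nu]/f^\nu-1/l\,\big|\le 2\,l^{3/2}/\sqrt{f^\nu}$.
\end{thm}

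Maliakas and Stergiopoulou \cite{MS} bounded all the multiplicities from above by showing that $\rho_{n,k}$ is a quotient of a skew Specht module. The rows and columns of their skew diagram have length at most $n$, so its dimension is $N!$ up to an exponential factor. We know of no published estimate of the true size of the multiplicities of positive defect for large $k$.

\subsection{Results}
Let $\g=\bigoplus_{l\ge1}\g_l$ be a free Lie algebra of countable rank and let $J=\bigoplus_{l\ge3}\g_l$. Denote the lower central series of $J$ by $J^{1}=J$, $J^{j+1}=[J,J^{j}]$, and let $\Gamma^{j}_l\subseteq \Lie_l$ be the multilinear component of degree $l$ of $J^{j}$. If $\alpha$ is a partition of $d$, we write $(d,\alpha)$ for the partition $(d,\alpha_1,\alpha_2,\dots)$ of $2d$. Our first main result gives explicit submodules of every defect.

\begin{thm}\label{A}
Let $n\ge3$, $k\ge1$, and let $\alpha$ be a partition of $d\le k$ with at most $n-2$ parts. Then, for every $\nu$ such that $\lambda(\alpha,\nu)$ is a partition of $N$,
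\[[\rho_{n,k}:S^{\lambda(\alpha,\nu)}]\ \ge\ [\,S^{(d,\alpha)}\bullet\Gamma^{d+1}_{k-d+1}:S^\nu\,].\]
\end{thm}

For bounded defect this inequality is close to the truth, and we obtain an extension of Theorem \ref{Sw} to LAnKes. Here and below, $C$ denotes a constant that depends only on $n$ and may change from line to line.

\begin{thm}\label{B}
Let $n\ge3$ and let $\alpha$ be a partition of $d$ with at most $n-2$ parts.
\begin{enumerate}
\item For all $k\ge2$ and all $\nu$ we have $[\rho_{n,k}:S^{\lambda(\alpha,\nu)}]\le (C\log k)^{2d+1}f^\nu/k$.
\item Fix $\alpha$ and let $k\to\infty$. Uniformly for $\nu$ with $\nu_1,\nu_1'\le k^{2/3}$,
\[[\rho_{n,k}:S^{\lambda(\alpha,\nu)}]\ \ge\ \Big(\frac{f^{(d,\alpha)}}{(2d)!}-o(1)\Big)\frac{f^\nu}{k}.\]
\end{enumerate}
\end{thm}

The hypothesis in (2) holds for almost all $\nu$ with respect to the Plancherel measure. Taking $d$ of order $\sqrt k$ in Theorem \ref{A}, we find that the picture for $k\le4$ does not persist. Note that the Lie part has dimension at most $N!/(k!)^{n-2}=k!\,(n-1)^{(n-1)k}k^{O(1)}$.

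\begin{thm}\label{C}
Let $n\ge3$. For all large $k$,
\[\dim\rho_{n,k}\ \ge\ k^{-C}\,\frac{N!}{(k!)^{n-2}}\,\exp\Big(2\sqrt{(n-2)k}\Big).\]
Moreover, the constituents of defect at most $\sqrt k/\log k$ account for a proportion at most $e^{-(1-o(1))\sqrt k}$ of $\dim\rho_{n,k}$. In particular the Lie part is negligible, and $\dim\gamma_{3,k}/\dim\rho_{3,k}\to1$.
\end{thm}

Our last result improves the upper bound for the dimension by a superexponential factor. It fails for $n=2$.

\begin{thm}\label{D}
Let $n\ge3$. The series $\sum_k \dim\rho_{n,k}\,z^N/N!$ defines an entire function. More precisely, $\dim\rho_{n,k}\le N!\,(C/\log\log k)^k$ for all large $k$.
\end{thm}

We expect the lower bound of Theorem \ref{C} to be correct up to a factor $e^{o(\sqrt k)}$, but we have not proved this. The gap between Theorems \ref{C} and \ref{D} remains open.

We work with representations of the general linear group. The Lie part of $\rho_{n,k}$ arises by fixing generators $a_1,\dots,a_s$ and using only the Lie bracket $[a_1,\dots,a_s,-,-]$. The idea behind Theorem \ref{A} is that one occurrence of $a_i$ can be traded for a Lie commutator of two other generators. To justify this we need a LAnKe in which these commutators act as the $a_i$ do, while the Lie algebra generated by the other generators stays free. Its bracket is a noncommutative determinant, and the Filippov identity reduces to a statement about Garnir relations for two columns. Garnir relations are also the main tool in Theorem \ref{D}.

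Section 2 collects the preliminaries. The new LAnKes are constructed in Section 3 and applied to the free LAnKe in Section 4. Section 5 deals with inner derivations. In Section 6 we pass to the symmetric group and prove the four theorems.

\section{Preliminaries}

Let $V$ be a vector space with basis $v_1,v_2,\dots$, let $\Lambda^a=\Lambda^aV$, and let $\Sch_\lambda V$ be the Schur module of highest weight $\lambda$. All our $GL(V)$-modules are direct sums of Schur modules. The Schur functor sends such a module $P$ to its weight space $P_{(1^l)}$, which is an $\mathfrak S_l$-module. It is exact, and it sends $\Sch_\lambda V$ to $S^\lambda$ for $l=|\lambda|$ and tensor products to induction products. We put
\[E(P)=\sum_{l\ge0}\dim P_{(1^l)}\,\frac{z^l}{l!}.\]
Then $E(P\otimes Q)=E(P)E(Q)$, and $E(\Sym P)=\exp E(P)$ if $P$ has no component of degree zero. Coefficientwise inequality of series is denoted by $\preceq$.

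For $a\ge b\ge t$, let $\theta_t:\Lambda^{a+t}\otimes\Lambda^{b-t}\to\Lambda^a\otimes\Lambda^b$ be the comultiplication $\Lambda^{a+t}\to\Lambda^a\otimes\Lambda^t$ followed by multiplication. By Pieri's rule and \cite[Lemma 3.2]{MMS},
\begin{equation}\label{theta}
\Lambda^a\otimes\Lambda^b=\bigoplus_{i=0}^b\Sch_{(a+i,b-i)'}V,\qquad \Ima\theta_t=\bigoplus_{i=t}^b\Sch_{(a+i,b-i)'}V .
\end{equation}
The image of $\theta_1$ is the space of Garnir relations. If $a=b$, the interchange of the two factors acts on the $i$-th summand as $(-1)^i$, see \cite[I.8, Example 9]{Mac}. These statements are functorial, so they hold for every vector space in place of $V$.

An alternating bracket defines a LAnKe if and only if
\begin{equation}\label{alt}
\sum_{i=1}^{n+1}(-1)^{n+1-i}\,[[x_1,\dots,\widehat{x_i},\dots,x_{n+1}],x_i,z_2,\dots,z_r]=0
\end{equation}
for all $x_i,z_j$, see \cite[Appendix 1]{AI} and \cite[(3.1)]{FHW}. Let $F=F(V)=\bigoplus_{k\ge0}F_k$ be the free LAnKe on $V$, graded by the number of brackets. The Schur functor sends $F_k$ to $\rho_{n,k}$. By \cite[Proposition 3.1]{FHW} we have $F_k=[V,\dots,V,F_{k-1}]$ for $k\ge1$.

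We need two facts about free Lie algebras. First, after extension of scalars, $\Lie_l$ is induced from any one of the $\varphi(l)$ faithful linear characters of the group generated by an $l$-cycle \cite[Chapter 8]{Re}. Here $\varphi$ is Euler's function. Hence
\begin{equation}\label{phi}
\Lie_l^{\oplus\varphi(l)}\ \text{ is a submodule of the regular representation of } \mathfrak S_l .
\end{equation}
The second fact uses Petrogradsky's exponential form of Schreier's formula, see \cite{P}.

\begin{lem}\label{quot}
Let $w(z)=1-(1-z)e^{z+z^2/2}$. For $l\ge3$, $d\ge0$ and real $x\ge1$,
\[\dim\big(\Lie_l/\Gamma^{d+1}_l\big)\le l!\,d\,w(x)^d\,x^{-l}.\]
\end{lem}
\begin{proof}
Let $W$ be an equivariant complement of $[J,J]$ in $J$. By the Shirshov--Witt theorem $J$ is free on $W$, so the Poincar\'e--Birkhoff--Witt theorem gives $(1-z)^{-1}=e^{z+z^2/2}(1-E(W))^{-1}$. Thus $E(W)=w$ and $E(J/J^{d+1})\preceq w+\dots+w^d$. Evaluate at $x$ and use $w(x)\ge1$.
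\end{proof}

\section{LAnKes of differential operators}

If $\eta$ and $\zeta$ are alternating forms of degrees $a$ and $b$ on a vector space, with values in an associative algebra, we put
\[(\eta\wedge\zeta)(x_1,\dots,x_{a+b})=\sum_\sigma\sgn(\sigma)\,\eta(x_{\sigma(1)},\dots,x_{\sigma(a)})\,\zeta(x_{\sigma(a+1)},\dots,x_{\sigma(a+b)}),\]
where $\sigma$ runs over the $(a,b)$-shuffles. This product is associative. It is graded commutative on forms with values in a commutative subalgebra.

\subsection{A lemma on commuting tuples}
Let $\mathcal D$ be an associative algebra with $1$, and let $e_1,\dots,e_r$ be the standard basis of $K^r$. We compute in the algebra $\mathcal D\otimes\Lambda(K^r)$. An element $x$ of $\mathcal D\otimes K^r$ satisfies $x^2=0$ exactly when its $r$ coordinates commute.

Let $L\subseteq\mathcal D\otimes K^r$ be a $K$-subspace such that $x^2=0$ for all $x\in L$. Then
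\[\iota(x)=x,\qquad \pi(x,y)=xy,\qquad \delta(x_1,\dots,x_r)\,e_1\cdots e_r=x_1\cdots x_r\]
define alternating forms $\iota,\pi,\delta$ on $L$. In the language of \cite{CFR}, any $r$ elements of $L$ form a Manin matrix, and $\delta$ is its determinant. We set
\begin{equation}\label{bracket}
[x_1,\dots,x_n]=(\delta\wedge\iota)(x_1,\dots,x_n)=\sum_{i=1}^n(-1)^{n-i}\delta(x_1,\dots,\widehat{x_i},\dots,x_n)\,x_i .
\end{equation}

\begin{lem}\label{manin}
If $L$ is closed under the bracket \eqref{bracket} and $\delta\wedge\pi=0$, then $L$ is a LAnKe.
\end{lem}
\begin{proof}
We verify \eqref{alt}. Fix $z_2,\dots,z_r\in L$ and define $\kappa(x)\in\mathcal D$ by $xz_2\cdots z_r=\kappa(x)e_1\cdots e_r$. The map $\kappa$ is left $\mathcal D$-linear on $\mathcal D\otimes K^r$, so $\kappa([x_1,\dots,x_n])=(\delta\wedge\kappa)(x_1,\dots,x_n)$. For $u,x\in L$ we have
\[[u,x,z_2,\dots,z_r]=(-1)^{n-1}\kappa(x)u+(-1)^{n}\kappa(u)x+\sum_{j=2}^r\pm\,\delta(u,x,z_2,\dots,\widehat{z_j},\dots,z_r)z_j .\]
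Substitute this in \eqref{alt}. The last sum contributes zero, because $(\delta\wedge\iota)\wedge\iota=2\,\delta\wedge\pi=0$. The first two terms contribute the form $-\chi\wedge\iota$, where $\chi=\kappa\wedge\delta+(-1)^r\delta\wedge\kappa$. So it suffices to show that $\chi=0$.

Define $B:\Lambda^rL\otimes\Lambda^rL\to\mathcal D$ by $B(X\otimes Y)=\delta(X)\delta(Y)$, and let $\sigma$ be the interchange of the two factors. Writing $\delta_i=\delta(x_1,\dots,\widehat{x_i},\dots,x_n)$, we have
\begin{align*}\chi(x_1,\dots,x_n)&=\sum_{i=1}^n(-1)^{i-1}\big(\kappa(x_i)\delta_i+\delta_i\kappa(x_i)\big)\\
&=\pm\, B(1+\sigma)\theta_1(x_1\wedge\dots\wedge x_n\otimes z_2\wedge\dots\wedge z_r).\end{align*}
By \eqref{theta} and the action of $\sigma$ on the summands, $(1+\sigma)\Ima\theta_1\subseteq\Ima\theta_2$. Multiplying the identity $\delta\wedge\pi=0$ on the right by $r-2$ elements of $L$ gives $B\theta_2=0$. Hence $\chi=0$.
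\end{proof}

\subsection{The construction}
Let $T$ be any associative algebra with $1$, and let $\mathcal D$ be the algebra of differential operators in the variables $t,p_1,\dots,p_s$ with coefficients in $T[t,p_1,\dots,p_s]$. In this subsection a prime denotes $\partial/\partial t$.

\begin{defn}\label{LT}
Let $L(T)\subseteq \mathcal D\otimes K^r$ be the space of the elements
\[\sum_{i=1}^s\tau_ie_i+He_r,\qquad\text{where}\quad \tau_i=g_i+p_ig_0,\quad H=g_0\frac{\partial}{\partial t}-\sum_{i=1}^s\tau_i'\frac{\partial}{\partial p_i}+y,\]
with $g_0,\dots,g_s\in K[t]$ and $y\in T[t,p_1,\dots,p_s]$.
\end{defn}

An element of $L(T)$ determines its $g_j$, $\tau_i$ and $H$, so we regard these as forms of degree one on $L(T)$. Put
\[\tau=\tau_1\wedge\dots\wedge\tau_s,\qquad\omega_i=g_0\wedge\tau_i',\qquad\Delta=\tau\wedge g_0=g_1\wedge\dots\wedge g_s\wedge g_0 .\]

\begin{thm}\label{algebra}
The space $L(T)$ is a LAnKe under the bracket \eqref{bracket}, and
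\begin{equation}\label{gj}
g_j([x_1,\dots,x_n])=(\Delta\wedge g_j')(x_1,\dots,x_n),\qquad j=0,\dots,s.
\end{equation}
\end{thm}
\begin{proof}
We have $[H(x),\tau_i(z)]=\omega_i(x,z)$. This vanishes for $x=z$, so $x^2=0$ for all $x\in L(T)$. If $\eta$ is a form of degree $a$ with values in $K[t,p_1,\dots,p_s]$, then
\[H\wedge\eta=(-1)^a\eta\wedge H+\nabla\eta,\qquad\text{where}\quad\nabla\eta=g_0\wedge\eta'-\sum_{i=1}^s\tau_i'\wedge\frac{\partial\eta}{\partial p_i}.\]
The operator $\nabla$ is an odd derivation, and
\[\nabla t=g_0,\quad\nabla p_i=-\tau_i',\quad\nabla g_0=g_0\wedge g_0',\quad\nabla\tau_i=2\omega_i,\quad\nabla\tau_i'=\omega_i' .\]
It follows that $\nabla\omega_i=g_0\wedge g_0'\wedge\tau_i'-g_0\wedge\omega_i'=0$. Also $[H\wedge H,u]=\nabla^2u$ for $u\in K[t,p_1,\dots,p_s]$.

We first compute $\delta$. In the expansion of $x_1\cdots x_r$, exactly one factor $x_l$ contributes its term $H(x_l)e_r$. Move $H(x_l)$ to the right end. The terms without a commutator give $\tau\wedge H$. The terms with a commutator $[H(x_l),\tau_i(x_{m})]$, $l<m$, give
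\[-\sum_{i=1}^s(-1)^{s-i}\,\tau_1\wedge\dots\wedge\widehat{\tau_i}\wedge\dots\wedge\tau_s\wedge\omega_i=\tau'\wedge g_0 ,\]
since $e_1\cdots\widehat{e_i}\cdots e_s\,e_re_i=-(-1)^{s-i}e_1\cdots e_r$. Therefore
\[\delta=\tau\wedge H+\tau'\wedge g_0 .\]

Next we show that $L(T)$ is closed under the bracket. Differentiating $\tau\wedge\tau_i=0$ gives $\tau'\wedge\tau_i=-\tau\wedge\tau_i'$. Hence
\begin{equation}\label{dtau}
\delta\wedge\tau_i=2\,\tau\wedge\omega_i+\tau'\wedge g_0\wedge\tau_i=\tau\wedge\omega_i=\Delta\wedge g_i'+p_i\,\Delta\wedge g_0' .
\end{equation}
As $\Delta$ takes values in $K[t]$, the first $s$ coordinates of the bracket have the required form, with the $g_j$ given by \eqref{gj}. The last coordinate is $\delta\wedge H=\tau\wedge H\wedge H+\tau'\wedge g_0\wedge H$, and
\[[\delta\wedge H,t]=\Delta\wedge g_0',\qquad[\delta\wedge H,p_i]=-\tau\wedge\omega_i'-\tau'\wedge\omega_i=-(\delta\wedge\tau_i)'.\]
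So it differs from the vector field prescribed in Definition \ref{LT} by an operator that commutes with $t,p_1,\dots,p_s$. Such an operator lies in $T[t,p_1,\dots,p_s]$.

Finally, the coefficients of $\pi$ are $\tau_i\wedge\tau_j$ at $e_ie_j$, for $i<j\le s$, and $\tau_i\wedge H-\omega_i$ at $e_ie_r$. By \eqref{dtau} we have $\delta\wedge\tau_i\wedge\tau_j=\tau\wedge\omega_i\wedge\tau_j=0$. Since $g_0\wedge\omega_i=0$ and $\nabla\omega_i=0$, we also have
\[\delta\wedge\omega_i=\tau\wedge H\wedge\omega_i=\tau\wedge\omega_i\wedge H=\delta\wedge\tau_i\wedge H .\]
Thus $\delta\wedge\pi=0$ and Lemma \ref{manin} applies.
\end{proof}

\begin{rem}
By \eqref{gj}, $L(T)$ maps onto $K[t]^{n-1}$, with a bracket that is up to sign that of the algebra $SW^n$ of Cantarini and Kac \cite{CK}. The kernel consists of currents with values in $T$. The subalgebra $Ke_1\oplus\dots\oplus Ke_s\oplus Te_r$ is an instance of the familiar construction of a LAnKe from a Lie algebra with traces, see \cite{AMS}. We will use the interaction of these two structures.
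\end{rem}

\section{Schur modules in the free LAnKe}

Write $V=A\oplus X$, where $A$ has basis $a_1,\dots,a_s$. We recall that the subspace of $\Sch_\lambda V$ annihilated by $\Hom(X,A)\subseteq\mathfrak{gl}(V)$ is the $GL(A)\times GL(X)$-module
\begin{equation}\label{branch}
\Sch_{(\lambda_1,\dots,\lambda_s)}A\otimes\Sch_{(\lambda_{s+1},\lambda_{s+2},\dots)}X .
\end{equation}
For $\lambda=\lambda(\alpha,\nu)$ this is $\det^k\otimes\,\Sch_\alpha(A^*)\otimes\Sch_\nu X$, where $\det=\Lambda^sA$.

Let $T$ be the tensor algebra of $X$ and let $\g\subseteq T$ be the free Lie algebra on $X$. Since $[a_1,\dots,a_s,-,-]$ is a Lie bracket on $F$, the inclusion of $X$ extends to a map of Lie algebras $\g\to F$, which we denote by $u\mapsto\bar u$. If $u\in\g_l$, then $\bar u\in F_{l-1}$ and $GL(A)$ acts on $\bar u$ by $\det^{l-1}$.

\subsection{Two lemmas}
The first lemma will give the upper bound for the multiplicities.

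\begin{lem}\label{skeleton}
Let $k\ge1$ and $|\alpha|=d$. As a $GL(X)$-module, the subspace of $F_k$ of weight $(k-\alpha_s,\dots,k-\alpha_1)$ in $a_1,\dots,a_s$ is a quotient of a direct sum of at most $C^d$ modules $\g^{\otimes q}$ with $1\le q\le2d+1$.
\end{lem}
\begin{proof}
For $I\subseteq\{1,\dots,s\}$, let $\mu_I$ be the operation with $n-|I|$ arguments obtained by inserting the $a_i$, $i\in I$, in the bracket. Every nonzero word in $F_k$ is built, up to sign, from elements of $X$ by the operations $\mu_I$. Call $\mu_I$ proper if $|I|<s$. The remaining operation is the Lie bracket.

The map $[a_1,\dots,a_s,u,-]$ is a derivation of $F$ that annihilates $A$, so it is a derivation of every $\mu_I$. By induction on the number of proper operations, the span of the words built from $\bar\g$ by proper operations is therefore closed under the Lie bracket. Hence it contains $F_k$.

A word of this kind in $F_k$ with the given weight satisfies $\sum(s-|I|)=d$, where the sum is over its proper operations. So it has $j\le d$ proper operations and $1+\sum(n-|I|-1)=1+d+j$ entries from $\bar\g$. Its form is recorded by a plane tree with at most $3d+1$ vertices whose inner vertices are labelled by subsets $I$. There are at most $C^d$ such trees.
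\end{proof}

Let $\xi=(\xi_0,\dots,\xi_s)$ be a sequence of linear forms on $X$. By Theorem \ref{algebra} there is a homomorphism $\varepsilon_\xi:F\to L(T)$ that sends $a_i$ to $e_i$, and sends $x\in X$ to the element with
\[g_0=\xi_0(x),\qquad g_i=t\,\xi_i(x)\quad(1\le i\le s),\qquad y=x .\]
Define linear forms $\psi_1,\dots,\psi_s$ on $\g_2$ by
\[\psi_i([x,\tilde x])=\xi_0(x)\xi_i(\tilde x)-\xi_0(\tilde x)\xi_i(x).\]
Let $b_i=(-1)^{s-i}a_1\wedge\dots\wedge\widehat{a_i}\wedge\dots\wedge a_s$, which we use as a block of $s-1$ arguments of the bracket. Under $\Lambda^{s-1}A\simeq\det\otimes A^*$, the $b_i$ correspond to the dual basis $a_i^*$.

\begin{lem}\label{eval}
Let $z_1,\dots,z_d\in\g_2$ and $y_0,\dots,y_d\in J$. The word
\begin{equation}\label{word}
[b_{i_1},\bar z_1,\bar y_1,[b_{i_2},\bar z_2,\bar y_2,\cdots[b_{i_d},\bar z_d,\bar y_d,\bar y_0]\cdots]]
\end{equation}
is annihilated by $\Hom(X,A)$, and its image under $\varepsilon_\xi$ is
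\[\psi_{i_1}(z_1)\cdots\psi_{i_d}(z_d)\,[y_1,[y_2,\cdots[y_d,y_0]\cdots]]\,e_r .\]
\end{lem}
\begin{proof}
The elements of $\Hom(X,A)$ act as derivations of $F$ that annihilate $A$. They also annihilate $\bar u$ for $u\in[\g,\g]$, because $A$ is central for the Lie bracket. This proves the first statement.

For $u,v\in L(T)$ let $w=[e_1,\dots,e_s,u,v]$. From \eqref{bracket} and \eqref{gj} we get
\[H(w)=[H(u),H(v)],\qquad g_j(w)=g_0(u)g_j(v)'-g_0(v)g_j(u)' .\]
For $x\in X$, the operator $H(\varepsilon_\xi(x))$ is the sum of $x$ and a vector field with constant scalar coefficients. It follows that
\[\varepsilon_\xi(\bar z)=\sum_{i=1}^s\psi_i(z)e_i+ze_r\quad(z\in\g_2),\qquad\varepsilon_\xi(\bar y)=ye_r\quad(y\in J).\]
Now let $y,\tilde y\in J$ and expand $[\varepsilon_\xi(b_i),\varepsilon_\xi(\bar z),ye_r,\tilde ye_r]$ by \eqref{bracket}. The determinants containing both $ye_r$ and $\tilde ye_r$ vanish, and $\delta(\varepsilon_\xi(b_i),\varepsilon_\xi(\bar z),ye_r)=\psi_i(z)y$. So this bracket equals $\psi_i(z)[y,\tilde y]e_r$. The second statement follows by induction on $d$.
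\end{proof}

\subsection{Main result}
We denote by $J^{j}_l$ the component of degree $l$ of $J^{j}$.

\begin{thm}\label{main}
Let $\alpha$ be a partition of $d\le k$ with at most $s$ parts. The multiplicity of $\Sch_{\lambda(\alpha,\nu)}V$ in $F_k$ is at least the multiplicity of $\Sch_\nu X$ in $\Sch_{(d,\alpha)}X\otimes J^{d+1}_{k-d+1}$.
\end{thm}
\begin{proof}
Put $l=k-d+1$. If the degrees of $y_0,\dots,y_d$ add up to $l$, then the word \eqref{word} has $2d+l-(d+1)=k$ brackets. These words define a map of $GL(A)\times GL(X)$-modules
\[\Theta:\ {\det}^k\otimes(A^*\otimes\g_2)^{\otimes d}\otimes\big(J^{\otimes(d+1)}\big)_l\longrightarrow F_k .\]

Regard $R=\Sym\big(X\oplus(A^*\otimes X)\big)$ as the ring of polynomial functions of $\xi$, where $x^{(0)}=x$ is the function $\xi_0(x)$ and $x^{(i)}=a_i^*\otimes x$ is the function $\xi_i(x)$. Then $a_i^*\otimes z\mapsto\psi_i(z)$ is an equivariant map $A^*\otimes\g_2\to R$. Let $P_d\subseteq R$ be the span of the products of $d$ elements $\psi_i(z)$. The formula of Lemma \ref{eval} defines an equivariant surjection $\Theta'$ from the source of $\Theta$ onto $\det^k\otimes P_d\otimes J^{d+1}_l$. If $\Theta(u)=0$, then by the lemma $\Theta'(u)$ vanishes at every $\xi$, so $\Theta'(u)=0$. Hence $\det^k\otimes P_d\otimes J^{d+1}_l$ is a quotient of $\Ima\Theta$.

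Let $x_0,x_1,\dots$ be a basis of $X$. For $1\le c\le s$, elementary row operations give
\[\det\big(\psi_i([x_0,x_j])\big)_{1\le i,j\le c}=\big(x_0^{(0)}\big)^{c-1}\det\big(x_j^{(i)}\big)_{0\le i,j\le c}.\]
This element of $P_c$ is a highest weight vector of weight $(1^c)$ for $GL(A^*)$ and of weight $(c,1^c)$ for $GL(X)$. Multiplying these vectors over the column lengths $c$ of $\alpha$, we see that $P_d$ contains $\Sch_\alpha(A^*)\otimes\Sch_{(d,\alpha)}X$. By Lemma \ref{eval}, $\Ima\Theta$ is annihilated by $\Hom(X,A)$. The theorem now follows from \eqref{branch}.
\end{proof}

\section{Inner derivations and Garnir relations}

This section is independent of the previous two. Our aim is a differential inequality for $E(F)$. Such series were introduced by Razmyslov, who proved that they are entire for all proper varieties of Lie algebras \cite{Ra}.

For $x_1,\dots,x_r\in F$, let $\la x_1,\dots,x_r\ra$ be the operator $[x_1,\dots,x_r,-]$ on the free LAnKe $F(V\oplus Kv_0)$, where $v_0$ is a new generator. If $x_i\in F_{k_i}$, we give this operator the degree $1+\sum k_i$. These operators span a Lie algebra $D$ and generate an associative algebra $U$ with $1$. Every multilinear word in $v_0,v_1,\dots,v_l$ lies in $U_{(1^l)}v_0$, so
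\begin{equation}\label{der}
\frac{d}{dz}E(F)\preceq E(U).
\end{equation}
Identity \eqref{alt} and the derivation property give
\begin{gather}
\sum_{i=1}^{n+1}(-1)^i\la[x_1,\dots,\widehat{x_i},\dots,x_{n+1}],x_i,z_3,\dots,z_r\ra=0,\label{R1}\\
\la[x_1,\dots,x_n],z_2,\dots,z_r\ra=\sum_{i=1}^n(-1)^{n-i}\la x_1,\dots,\widehat{x_i},\dots,x_n\ra\la x_i,z_2,\dots,z_r\ra.\label{R2}
\end{gather}
Let $F_+=\bigoplus_{k\ge1}F_k$, and let $I\subseteq D$ be spanned by the operators with at least two arguments in $F_+$. It is an ideal of $D$.

\begin{lem}\label{onelong}
We have $E(U)\preceq\big(1+z^sE(F)\big)\exp E(D/I)$.
\end{lem}
\begin{proof}
Call an operator simple if its first argument is homogeneous and its other arguments lie in $V$. By \eqref{R1}, an operator $\la w,[x_1,\dots,x_n],\dots\ra$ with homogeneous entries is a linear combination of operators whose first argument has more brackets than $w$. Hence the simple operators span $D$, and $E(D)\preceq z^sE(F)$.

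Filter $U$ by the number of factors from $D$. The associated graded algebra $\operatorname{gr}U$ is commutative, and in it the right hand side of \eqref{R2} is zero. Let $Q$ be a $GL(V)$-complement of $I$ in $D$. It suffices to show that $\operatorname{gr}U$ is spanned by products in which all factors but at most one lie in $Q$.

Consider products of a fixed total degree with a distinguished simple factor $u=\la w,x_2,\dots,x_r\ra$, and argue by descending induction on the degree of $u$. We may assume that each of the other factors is homogeneous and either lies in $Q$ or has the form $\la y_1,y_2,\dots,y_r\ra$ with homogeneous entries and $y_1,y_2\in F_+$. Suppose there is a factor of the second kind. By \eqref{R2}, applied to $w,x_2,\dots,x_r,y_1$, its product with $u$ in $\operatorname{gr}U$ is
\[\pm\la x_2,\dots,x_r,y_1\ra\la w,y_2,\dots,y_r\ra+\sum_{i=2}^r\pm\la w,x_2,\dots,\widehat{x_i},\dots,x_r,y_1\ra\la x_i,y_2,\dots,y_r\ra .\]
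In every term the factor containing $w$ has larger degree than $u$. We write that factor as a sum of simple operators and apply the induction hypothesis.
\end{proof}

The next proof uses a content argument of the kind employed in \cite[Section 2]{FHW}.

\begin{lem}\label{star}
We have $E(D/I)\preceq\sum_{j\ge0}z^{r(j+1)}/(j!)^s$.
\end{lem}
\begin{proof}
The component of degree $1$ is a quotient of $\Lambda^r$ and is covered by the term $j=0$. Let $j\ge1$. The component of degree $j+1$ is spanned by the classes of
\[\la Y_1\cdots Y_{j-1}c,\,x_1,\dots,x_s\ra,\]
where $c\in F_1$, $x_i\in V$, and the $Y_i\in D$ have degree one. So it is a quotient of $P\otimes\Lambda^n$, where $P=(\Lambda^r)^{\otimes(j-1)}\otimes\Lambda^s$. Let $G_i\subseteq P$ be the image of $\theta_1$ applied to the $i$-th factor $\Lambda^r$ and the factor $\Lambda^s$.

We claim that each $G_i\otimes\Lambda^n$ maps to zero. For $i=1$, apply \eqref{R1} to the $r$ arguments of $Y_1$ together with $x_1$ and $w=Y_2\cdots Y_{j-1}c$. The term in which $w$ is outside the inner bracket lies in $I$, and the other terms form the required relation. For $Y\in D$ and $w\in F_+$ we have
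\[[Y,\la w,x_1,\dots,x_s\ra]\equiv\la Yw,x_1,\dots,x_s\ra\pmod I .\]
So the claim for general $i$ follows from the case $i=1$, in lower degree, by taking commutators with $Y_{i-1},\dots,Y_1$.

Let $\operatorname{ct}(\lambda)$ be the sum of the contents of the boxes of $\lambda$, and let $E_{ab}$ be the matrix units of $\mathfrak{gl}(V)$. The operator $\sum_{a,b}E_{ab}\otimes E_{ba}$ acts on $\Sch_\lambda V\subseteq\Sch_\mu V\otimes\Lambda^s$ as the scalar $\operatorname{ct}(\lambda)-\operatorname{ct}(\mu)+\binom s2$. Let $\Omega_i$ be this operator applied to the $i$-th and the last factor of $P$. By \eqref{theta} it acts on $P/G_i$ as the scalar $s$. Hence $P/\sum G_i$ is a quotient of the eigenspace $P_0$ of the diagonalizable operator $\Omega=\sum\Omega_i$ for the eigenvalue $s(j-1)$.

A constituent $\Sch_\mu V$ of $(\Lambda^r)^{\otimes(j-1)}$ has at most $j-1$ columns, and $\lambda/\mu$ is a vertical strip with $s$ boxes. The corresponding eigenvalue of $\Omega$ is therefore at most $sj-\binom{s+1}2+\binom s2=s(j-1)$. Equality holds only if the strip consists of the boxes $(1,j),\dots,(s,j)$. In that case $\mu=((j-1)^s,\eta)$ and $\lambda=(j^s,\eta)$, where $\eta$ is a partition of $j-1$. By Pieri's rule this $\Sch_\mu V$ has multiplicity $f^\eta$ in $(\Lambda^r)^{\otimes(j-1)}$, because each factor must add a box to each of the first $s$ rows. Thus
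\[E(P_0)=\sum_\eta f^\eta f^{(j^s,\eta)}\frac{z^{rj-1}}{(rj-1)!}\ \preceq\ \sum_\eta\frac{(f^\eta)^2\,z^{rj-1}}{(j!)^s(j-1)!}=\frac{z^{rj-1}}{(j!)^s}.\]
Multiplying by $E(\Lambda^n)\preceq z^{r+1}$ completes the proof.
\end{proof}

Since $s\ge1$, the two lemmas and \eqref{der} give the following.

\begin{cor}\label{ode}
Let $\Phi(z)=\exp(z^re^{z^r})$. Then $\frac{d}{dz}E(F)\preceq\Phi(z)\big(1+z^sE(F)\big)$.
\end{cor}

\section{Specht modules in the free LAnKe}

\subsection{Multiplicities}
Theorem \ref{A} is obtained by applying the Schur functor to Theorem \ref{main}.

\begin{ex}
Let $d=1$ and $k=6$. Then $J^2_6=\Lambda^2(\g_3)$, so $\Gamma^2_6$ has the diagrams $(4,1,1)$, $(3,3)$, $(3,2,1)$ and $(2,2,1,1)$. For every $n\ge3$, the module $\rho_{n,6}$ therefore contains $S^{(6^{n-3},5,\nu)}$ whenever $\nu$ is obtained from one of these four diagrams by adding two boxes in different rows.
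\end{ex}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let $m=|\nu|=k+d+1$, so that $k<m\le N$. By \eqref{branch} and Lemma \ref{skeleton}, the multiplicity is at most $C^d$ times the maximum over $q\le2d+1$ of
\[\sum_{l_1+\dots+l_q=m}[\Lie_{l_1}\bullet\dots\bullet\Lie_{l_q}:S^\nu]\ \le\ f^\nu\sum_{l_1+\dots+l_q=m}\frac1{\varphi(l_1)\cdots\varphi(l_q)},\]
where we used \eqref{phi}. One of the $l_i$ is at least $m/q$. By the classical estimates $l/\varphi(l)=O(\log m)$ for $l\le m$ and $\sum_{l\le m}1/\varphi(l)=O(\log m)$, the last sum is at most $q^2(C\log k)^q/k$. This proves (1).

(2) In this part the implied constants may depend on $\alpha$. Let $l=k-d+1$ and let $\mu\subseteq\nu$ be a partition of $l$. Its hook lengths are at most $2k^{2/3}$, so $f^\mu\ge k^{k/3}e^{-O(k)}$. Theorem \ref{Sw} gives $[\Lie_l:S^\mu]=(1+o(1))f^\mu/k$. By Lemma \ref{quot} with $x=\sqrt k$, the module $\Lie_l/\Gamma_l^{d+1}$ has dimension at most $k^{k/2}e^{O(k)}$. So the multiplicity of $S^\mu$ in it is at most
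\[k^{k/2}e^{O(k)}/f^\mu\le k^{-k/6}e^{O(k)}f^\mu .\]
Therefore $[\Gamma^{d+1}_l:S^\mu]=(1+o(1))f^\mu/k$, uniformly in $\mu$.

Put $\eta=(d,\alpha)$. By Theorem \ref{A}, the multiplicity in question is at least $(1+o(1))/k$ times
\[\sum_\mu[S^\eta\bullet S^\mu:S^\nu]\,f^\mu=\frac1{(2d)!}\sum_{\sigma\in\mathfrak S_{2d}}\chi^\nu(\sigma)\chi^\eta(\sigma),\]
where $\chi^\nu$ is the character of $S^\nu$. By the theorem of Vershik and Kerov \cite{VK}, $\chi^\nu(\sigma)/f^\nu\to0$ for each fixed $\sigma\ne1$ along any sequence of partitions with $\nu_1,\nu_1'=o(|\nu|)$. So the right hand side is $(f^\eta/(2d)!+o(1))f^\nu$.
\end{proof}

\subsection{Dimension}

\begin{proof}[Proof of Theorem \ref{C}]
Take $h=\lfloor\sqrt{k/s}\rfloor$ and $\alpha=(h^s)$. Then $d=sh$ satisfies $dh\le k$ and $d\ge\sqrt{sk}-s$. Put $\eta=(d,\alpha)$, $l=k-d+1$, $m=k+d+1$ and $Y=S^\eta\bullet\Gamma_l^{d+1}$. Lemma \ref{quot} with $x=2$ shows that $\dim\Gamma^{d+1}_l=(1-o(1))(l-1)!$. Hence
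\[\dim Y=(1-o(1))\,\frac{m!}{l}\cdot\frac{f^\eta}{(2d)!}=k^{k+o(k)}.\]
Since $Y$ is contained in the regular representation, its constituents $S^\nu$ with $\nu_1>k/2$ have total dimension at most $\sum_{i>k/2}\binom mi^2(m-i)!=k^{k/2+o(k)}$. So they may be discarded.

Let $\nu_1\le k/2$ and $\lambda=\lambda(\alpha,\nu)$. For $i\le s$, the box $(i,j)$ of $\lambda$ has hook length at most $(k-h-j+1)+s+\nu_j'$. The product of the hook lengths in row $i$ is therefore at most
\[(k-h)!\,\exp\Big(\sum_{j=1}^{k-h}\frac{s+\nu_j'}{k-h-j+1}\Big)\le k^C(k-h)!\,.\]
By the hook length formula, $f^\lambda\ge k^{-C}N!\,f^\nu/\big(((k-h)!)^s\,m!\big)$. Summing over the constituents of $Y$ and using Theorem \ref{A}, we obtain
\[\dim\rho_{n,k}\ge k^{-C}\frac{N!}{((k-h)!)^s}\cdot\frac{f^\eta}{(2d)!}.\]
Now $(k!/(k-h)!)^s\ge(k-h)^d\ge k^d/C$. The hook lengths in a row are distinct, so Stirling's formula gives
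\[\frac{(2d)!}{f^\eta}\le(d+s)!\,((h+s)!)^s\le k^C(dh)^de^{-2d}\le k^{C}k^de^{-2d}.\]
This proves the lower bound.

Next let $\alpha$ be arbitrary, with $|\alpha|=d$, and let $m=k+d+1$. Then
\[f^{\lambda(\alpha,\nu)}\le\frac{N!\,f^\nu}{m!\prod_i(k-\alpha_i)!}\le\frac{N!}{(k!)^s}\cdot\frac{k^df^\nu}{m!}.\]
We have $\sum_\nu(f^\nu)^2=m!$, and there are at most $2^d$ partitions of $d$. By Theorem \ref{B}(1), the constituents of defect $d$ have total dimension at most $k^{d}(C\log k)^{2d+1}N!/(k!)^s$. The sum of these numbers over $d\le\sqrt k/\log k$ is $e^{(1+o(1))\sqrt k}N!/(k!)^s$. Comparison with the lower bound proves the second statement. For $n=3$ the Lie part is $\beta_{3,k}$, which gives the last one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The series in question is $E(F)$. Let $u$ be the solution of
\[\frac{du}{dz}=\Phi(z)(1+z^su),\qquad u(0)=0 .\]
This equation is linear with entire coefficients, so $u$ is entire. By Corollary \ref{ode} and induction on the coefficients, $E(F)\preceq u$. For large real $x$ we have
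\[u(x)\le x\,\Phi(x)\exp\big(x^{s+1}\Phi(x)\big)\le\exp\exp\exp(2x^r).\]
Choosing $x$ with $2x^r=\log\log N$, we get $\dim\rho_{n,k}/N!\le u(x)x^{-N}\le e^N(2/\log\log N)^k$.
\end{proof}

\begin{rems}
(1) Theorem \ref{B}(2) is a partial analogue of Klyachko's theorem that nearly all Specht modules occur in $\Lie_l$, see \cite[Chapter 8]{Re}. For each $\alpha$ and all large $k$, every $S^{\lambda(\alpha,\nu)}$ with $\nu_1,\nu_1'\le k^{2/3}$ occurs in $\rho_{n,k}$. If $\alpha$ has exactly $n-2$ parts, these modules lie in $\gamma_{n,k}$, so they cannot be obtained from a smaller $n$ by Theorem \ref{FHW}.

(2) The constituents used for Theorem \ref{C} have their first $n-2$ rows of length about $k-\sqrt{k/(n-2)}$. We conjecture that this is the typical shape in $\rho_{n,k}$ and that
\[\dim\rho_{n,k}=k!\,(n-1)^{(n-1)k}\exp\Big((2+o(1))\sqrt{(n-2)k}\Big).\]
Theorem \ref{C} is one half of this formula.
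\end{rems}

\end{document}
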